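\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\digits}{\mathcal{D}}
\newcommand{\sub}{\mathcal{S}}
\newcommand{\odom}{\mathcal{O}}
\newcommand{\ren}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
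\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\exend}{\hfill$\Diamond$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Spectral type and multiplicity of spin substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Ma\~nibo decomposed the $L^2$ space of a spin substitution in $\Z^m$ into subspaces $H^\chi$. They showed that $H^\chi$ has Lebesgue spectrum if the associated matrix $\chi(W)$ is a complex Hadamard matrix, and singular spectrum if it has rank one. We give necessary and sufficient conditions for each spectral type, with no assumption on $\chi(W)$. For invertible $\chi(W)$, we prove that the spectrum is purely singular continuous unless $\chi(W)$ is Hadamard, and that the multiplicity divides the number $q$ of digits. Up to a power of two, the multiplicity is the order of the largest Hadamard tensor factor of $\chi(W)$, and every divisor of $q$ occurs. The main tool is a rigidity theorem for the invariant tensors of the Fourier cocycle.
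\end{abstract}

\keywords{dynamical spectrum, spectral multiplicity, substitutions, Hadamard matrices}
\subjclass[2020]{37A30, 37B10, 52C23}
\maketitle

\section{Introduction}

This paper determines the spectral type and the spectral multiplicity of the \emph{spin substitutions} of Frank and Ma\~nibo \cite{FM}. These are substitutions in $\Z^m$ modelled on the Rudin--Shapiro sequence, whose supertiles may have the shape of a digit tile. They extend the constructions in \cite{Que87,AL91,Fra03,AL09}, in which Hadamard matrices are used to produce Lebesgue spectrum of finite multiplicity.

The setting is as follows. One fixes an expansion $Q$, a set $\digits$ of $q$ digits, and a $q\times q$ matrix $W$ over a finite abelian group $G$. The spin at a lattice point is obtained by multiplying the entries of $W$ along its consecutive digits. The $L^2$ space of the subshift is a sum of invariant subspaces $H^\chi$, one for each character $\chi$ of $G$. The main theorem of \cite{FM} (Theorem~3.6 there) treats three cases. The trivial character gives pure point spectrum. If $\chi(W)$ is \emph{Hadamard}, meaning that $q^{-1/2}\chi(W)$ is unitary, one gets Lebesgue spectrum of multiplicity $q$. If $\chi(W)$ has rank one, the spectrum is singular, of multiplicity at most $|G/\ker\chi|$.

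Most matrices fall under none of these cases. For them, one can describe the maximal spectral type through correlation measures \cite{Que10,Bar18}, and there are sufficient conditions for singularity in terms of eigenvalues \cite{BS19} or Lyapunov exponents \cite{BGM19,FM}. For binary pattern sequences, the vanishing of all correlations can be tested by an algorithm \cite{Kon19}. Question~6.1 of \cite{FM} asks whether anything other than unitarity can make $H^\chi$ absolutely continuous.

We proceed in the following order. Section~\ref{sec:spin} recalls the definitions and the model of $H^\chi$ over an odometer. Section~\ref{sec:spectrum} states our main result, Theorem~\ref{thm:main}. It characterizes the three spectral types for every $\chi(W)$, and it bounds the multiplicity by the rank of $\chi(W)$. Its principal part concerns invertible $\chi(W)$, where it says the following in every dimension.

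\begin{quote}
\begin{itemize}
\item If $\chi(W)$ is not Hadamard, then $H^\chi$ is purely singular continuous.
\item The multiplicity of $H^\chi$ divides $q$, and it equals $q$ only in the Hadamard case.
\item For odd $q$, the multiplicity is the order of the largest Hadamard tensor factor of $\chi(W)$. For even $q$, there can be an additional power of two, which is read off from an explicit Lie algebra.
\end{itemize}
\end{quote}

The statements that hold in arbitrary rank are proved in the rest of Section~\ref{sec:spectrum}. There we combine the matrix Riesz products of Queff\'elec \cite{Que10} with the dark subspaces of Maassen and K\"ummerer \cite{MK06}.

Section~\ref{sec:full} deals with invertible matrices. Its central result, Theorem~\ref{thm:rigid}, allows us to treat the frequencies in successive factors of the Fourier cocycle as independent. The proof uses tools from invariant theory \cite{Kem78,KN79}. Section~\ref{sec:examples} shows that every divisor of $q$ occurs as a multiplicity, that the power of two is needed, and that unitarity is no longer necessary for Lebesgue spectrum once invertibility is dropped.

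\section{Spin substitutions}\label{sec:spin}

\subsection{Digits and spins}
Let $Q$ be an expansive endomorphism of $\Z^m$, let $\digits$ be a complete set of representatives of $\Z^m/Q\Z^m$, and put $q=|\digits|$. Given a finite abelian group $G$ and $W\colon\digits\times\digits\to G$, the \textbf{\emph{spin substitution}} $\sub$ has alphabet $G\times\digits$. It sends $(g,a)$ to the patch that carries the letter $(gW(a,b),b)$ at each position $b\in\digits$. Supertiles of level $k$ are supported on $\digits^{(k)}=\digits+Q\digits+\dots+Q^{k-1}\digits$.

We keep the standing assumptions of \cite{FM}: the digit tile has measure one, $\sub$ is primitive and aperiodic, and its subshift $\Sigma$ is nonempty. Then $\Sigma$ has a unique invariant probability measure $\mu$. Since $\Sigma\neq\varnothing$, supertiles contain arbitrarily large boxes. Hence
\begin{equation}\label{eq:boxes}
\text{for each finite $F\subset\Z^m$ there are $k\geqslant1$ and $j\in\digits^{(k)}$ with }j+F\subset\digits^{(k)}.
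\end{equation}

Let $\odom=\varprojlim\Z^m/Q^k\Z^m$ be the odometer. Its points have unique expansions $x=\sum_{\ell\geqslant0}Q^\ell x_\ell$ with $x_\ell\in\digits$, and the digits are independent and uniformly distributed under Haar measure. For $n\in\Z^m$, the digits of $y=x+n$ are computed from the \textbf{\emph{carries}} $n_\ell$, where $n_0=n$ and $x_\ell+n_\ell=y_\ell+Qn_{\ell+1}$.

\begin{lem}\label{lem:carry}
For every $n$ and almost every $x$, the carries are eventually zero.
\end{lem}

\begin{proof}
As $Q$ is expansive, all carries lie in a finite set $F$ that depends only on $n$. Take $j$ as in \eqref{eq:boxes}. Almost every $x$ contains the $k$ digits of $j$ as a block. The carry is zero after this block, and it stays zero.
\end{proof}

\subsection{The subspaces \texorpdfstring{$H^\chi$}{H}}
Fix $\chi\in\widehat G$ and write $A=\chi(W)$. Let $H^\chi\subset L^2(\Sigma,\mu)$ be the $\chi$-eigenspace for the action of $G$ on spins. By \cite[Thm.~3.11 and Prop.~3.13]{FM}, we may identify $H^\chi$ with $L^2(\odom)$ so that the shift by $-n$ acts as
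\[
(V_nf)(x)=\phi(-n,x)f(x-n),\qquad
\phi(n,x)=\prod_{\ell\geqslant0}\frac{A\big((x+n)_{\ell+1},(x+n)_\ell\big)}{A(x_{\ell+1},x_\ell)}.
\]
The product is almost surely finite by Lemma~\ref{lem:carry}. Spectral measures on $\TT^m$ are defined by $\langle V_nf,g\rangle=\int z^n\dd\sigma_{f,g}(z)$. Let $\tau$ be the $q$-to-one endomorphism of $\TT^m$ with $(\tau z)^n=z^{Qn}$.

The next statement is due to Helson \cite{Hel86} for circle rotations; compare \cite[Prop.~3.14]{FM}.

\begin{prop}\label{prop:pure}
The spectrum of $H^\chi$ is pure point, purely singular continuous or purely absolutely continuous, and its multiplicity is constant.
\end{prop}

\begin{proof}
The countable group $\Omega=\bigcup_k\ker\tau^k$ is the dual of $\odom$. Multiplication by $\omega\in\Omega$ conjugates $V_n$ to $\omega^nV_n$. So the maximal spectral type and the multiplicity function are $\Omega$-invariant. Moreover, the spectral projection of an $\Omega$-invariant Borel set commutes with $L^\infty(\odom)$ and with all $V_n$. It is therefore multiplication by the indicator of a translation-invariant set, and equals $0$ or $1$. Apply this to the level sets of the multiplicity function, to the set of atoms, and to the $\Omega$-saturation of a Lebesgue null set carrying the singular part.
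\end{proof}

We denote the multiplicity by $\kappa$.

\subsection{Fourier matrices}
Put
\[
M=A^{T},\qquad D(z)=\diag(z^a)_{a\in\digits},\qquad B(z)=D(z)M,\qquad C=q^{-1}M^*M.
\]
The matrix $B(z)$ is the block of the Fourier matrix of $\sub$ that belongs to $\chi$. Its cocycle is
\[
B_0=I,\qquad B_k(z)=B(z)B(\tau z)\cdots B(\tau^{k-1}z).
\]
All diagonal entries of $C$ are $1$, and $A$ is Hadamard exactly when $C=I$. With $\bar a\in\R^m$ the mean of the digits, we also set
\[
\Theta(\xi)=\diag\big((a-\bar a)\cdot\xi\big)_{a\in\digits}\qquad(\xi\in\R^m).
\]
Thus $D(\ee^{\ii\xi})$ is a scalar multiple of $\ee^{\ii\Theta(\xi)}$, and $\tau(\ee^{\ii\xi})=\ee^{\ii Q^T\xi}$.

\section{Dynamical spectrum}\label{sec:spectrum}

\subsection{Statement of results}
A matrix $\gamma$ is \emph{conformal} on a subspace $E\subset\CC^q$ if $\|\gamma v\|=c\|v\|$ for all $v\in E$, with a constant $c\geqslant0$.

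\begin{definition}\leavevmode
\begin{enumerate}
\item A subspace $E\subset\CC^q$ is \textbf{\emph{dark}} if $ME\neq0$ and there is $z\in\TT^m$ such that $B_k(w)$ is conformal on $E$ whenever $\tau^kw=z$.
\item The matrix $A$ has a \textbf{\emph{Hadamard factor}} of order $n$ if $\digits=\digits'+\digits''$ with $|\digits'|=n$ and $|\digits''|=q/n$, and
\[
A(a,b)=c_a\overline{c_b}\,A'(a',b')\,A''(a'',b'')\qquad(a=a'+a'',\ b=b'+b''),
\]
where all factors have modulus one and $A'$ is Hadamard. We write $h$ for the largest such order. Order $1$ always occurs.
\item We write $\fl$ for the real Lie algebra generated by the matrices $\ii M^n\Theta(\xi)M^{-n}$ with $n\in\Z$ and $\xi\in\R^m$. It is defined when $A$ is invertible.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\sub$ be an aperiodic primitive spin substitution in $\Z^m$ with $q$ digits, let $\chi\in\widehat G$, and put $A=\chi(W)$. The multiplicity $\kappa$ of $H^\chi$ is the largest dimension of a dark subspace, and $\kappa\leqslant\rank A$.
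\begin{itemize}
\item[(a)] The spectrum of $H^\chi$ is pure point if and only if $\rank A=1$ and there is $\psi\in\TT^m$ with $\tau\psi=\psi$ such that $A(a,a)\psi^a$ does not depend on $a$.
\item[(b)] It is Lebesgue if and only if there is a unit vector $v\in\CC^q$ with
\begin{equation}\label{eq:leb}
\|B_k(w)v\|^2=q^k\qquad\text{for all $k\geqslant1$ and $w\in\ker\tau^k$.}
\end{equation}
If neither of the conditions in \textup{(a)} and \textup{(b)} holds, it is purely singular continuous.
\item[(c)] Suppose that $A$ is invertible.
\begin{itemize}
\item[(i)] The spectrum is Lebesgue if $A$ is Hadamard, and purely singular continuous otherwise.
\item[(ii)] The Lie algebra $\fl$ is semisimple, and $\kappa$ is the dimension of its highest restricted weight space in $\CC^q$.
\item[(iii)] The multiplicity $\kappa$ divides $q$, and $\kappa=2^sh$ for an integer $s\geqslant0$. In particular, $\kappa=h$ for odd $q$. One has $\kappa=q$ if and only if $A$ is Hadamard.
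\end{itemize}
\end{itemize}
\end{theorem}

\begin{coro}\label{coro:prime}
If $q$ is prime and $\chi(W)$ is invertible but not Hadamard, then $H^\chi$ has simple, purely singular continuous spectrum. \qed
\end{coro}

Part~(a) is proved in Section~\ref{sec:pp}. The formula for $\kappa$ and part~(b) follow in Section~\ref{sec:dark}, and part~(c) occupies Section~\ref{sec:full}.

\begin{remark}
The proofs use only \eqref{eq:boxes} and the fact that the entries of $A$ have modulus one. They therefore apply to the representation $V$ for compact spin groups as well, a setting considered in \cite{MRW21}. \exend
\end{remark}

\subsection{Renormalization of spectral measures}
The two lemmas of this section adapt the theory of matrix Riesz products \cite{Que10} to digit systems. Let $e_a$ be the indicator of $\{x_0=a\}$, and put
\[
\Xi=(\sigma_{e_a,e_b})_{a,b\in\digits},\qquad\sigma=\tr\Xi,\qquad\varrho=\mathrm{d}\Xi/\mathrm{d}\sigma .
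\]
Then $\sigma$ is a probability measure, and $\varrho(z)$ is positive semidefinite with trace one. For a measure $\nu$, let $\tau^*\nu$ be the lift that gives equal weight to the $q$ preimages of each point. Since $V_ne_a\perp e_a$ for $n\notin Q\Z^m$, we have $\sigma=\tau^*\bar\sigma$, where $\bar\sigma$ is the image of $\sigma$ under $\tau$.

For a matrix-valued function $X$ on $\TT^m$, define
\[
(\ren X)(z)=q^{-2}\sum_{\tau w=z}B(w)^*X(w)B(w).
\]

\begin{lem}\label{lem:ren}
For bounded Borel $X$, one has $\int\tr(X\dd\Xi)=\int\tr(\ren X\dd\Xi)$. The maximal spectral type of $H^\chi$ is $\sum_{k\geqslant0}2^{-k}(\tau^*)^k\sigma$, and $\kappa$ is the essential supremum of $\rank\varrho$.
\end{lem}

\begin{proof}
Define an isometry $S_a$ from $L^2(\odom)$ onto $L^2(a+Q\odom)$ by
\[
(S_af)(a+Qy)=\sqrt q\;\overline{A(y_0,a)}\,f(y).
\]
The formula for $\phi$ gives $V_{Qn}S_a=S_aV_n$ and $V_{a-b}S_b=S_a$. So $S=V_{-a}S_a$ is independent of $a$, and $\sigma_{Sf,Sg}=\tau^*\sigma_{f,g}$. Furthermore,
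\begin{equation}\label{eq:refine}
e_a=q^{-1/2}\sum_bA(b,a)\,V_aSe_b .
\end{equation}
Hence $\Xi=q^{-1}B\,(\tau^*\Xi)\,B^*$, which is the first claim.

Let $H_k$ be the invariant subspace generated by the vectors $S^ke_a$. These subspaces increase by \eqref{eq:refine}. Their union is dense, because $S_{a_0}\cdots S_{a_{k-1}}e_b\in H_k$ is a nonzero multiple of the indicator of the cylinder $[a_0\dots a_{k-1}b]$. The generators of $H_k$ have the matrix of spectral measures $(\tau^*)^k\Xi$. So $H_k$ has spectral type $(\tau^*)^k\sigma$ and multiplicity function $\rank\varrho\circ\tau^k$. In a direct integral decomposition, the fibres of $H_k$ increase to those of $H^\chi$, and the remaining claims follow.
\end{proof}

\begin{lem}\label{lem:conv}
For every $z\in\TT^m$ and every matrix $P$, one has the weak convergence
\begin{equation}\label{eq:conv}
q^{-2k}\sum_{\tau^kw=z}B_k(w)PB_k(w)^*\,\delta_w\;\longrightarrow\;\tr(CP)\,\Xi .
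\end{equation}
Moreover, $\bar\sigma=\tr(C\,\Xi)$. This measure is $\tau$-invariant and mixing, and $\bar\sigma\ll\sigma$.
\end{lem}

\begin{proof}
Write $\mathsf E_{ab}$ for the matrix units. For a constant matrix $Y$,
\[
\ren(z^nY)=\frac1q\sum_{b\in\digits}Y_{ab}\,z^{n'}M^*\mathsf E_{ab}M,
\]
where $a\in\digits$ and $n'$ are determined by $b+n=a+Qn'$. In particular, $\ren I=\ren C=C$ and $\ren^2Y=q^{-1}\tr(Y)\,C$. As $\ren$ preserves positivity, its powers are uniformly bounded.

The entries of $M^*\mathsf E_{ab}M$ have modulus one. So $\ren^k(z^nY)$ is an average, over all strings of $k$ digits, of uniformly bounded constant matrices multiplied by $z^{n_k}$, where $n_k$ is the $k$th carry. By Lemma~\ref{lem:carry}, it differs from a constant matrix by $o(1)$. Therefore $\ren^{k+2}(z^nY)=c_kC+o(1)$ uniformly, for some scalars $c_k$. Integrating against $\Xi$ identifies $\lim c_k$, since $\int\tr(C\dd\Xi)=1$ by Lemma~\ref{lem:ren}. By density,
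\[
\ren^kX\longrightarrow\Big(\int\tr(X\dd\Xi)\Big)\,C\quad\text{uniformly, for every continuous $X$.}
\]
Evaluating at $z$ and pairing with $P$ gives \eqref{eq:conv}.

For scalar $f$, one has $\ren((f\circ\tau)X)=f\,\ren X$. Taking $X=I$ gives $\bar\sigma=\tr(C\,\Xi)$, and taking $X=C$ gives invariance. Finally, for continuous $f$ and $g$,
\[
\int(f\circ\tau^k)\,g\dd\bar\sigma=\int f\tr\big(\ren^k(gC)\dd\Xi\big)\longrightarrow\int f\dd\bar\sigma\int g\dd\bar\sigma.\qedhere
\]
\end{proof}

\subsection{Pure point spectrum}\label{sec:pp}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(a)}]
If the spectrum is pure point, then $\bar\sigma$ is atomic and mixing. So $\bar\sigma=\delta_\psi$ with $\tau\psi=\psi$, and $V_{Qn}e_a=\psi^ne_a$ for all $a$ and $n$. We have $e_a=q^{-1/2}S_ag_a$ with $g_a(y)=A(y_0,a)$, and hence $V_ng_a=\psi^ng_a$. The quotients $g_a/g_b$ are translation invariant, so they are constant. Thus $A(b,a)=g(b)c(a)$ has rank one, and $x\mapsto g(x_0)$ is an eigenfunction with eigenvalue $\psi$. The eigenvalue equation for $V_{a-b}$ on $\{x_0=a\}$ reads
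\[
\frac{c(b)}{c(a)}\,g(b)=\psi^{a-b}g(a),
\]
which says that $A(a,a)\psi^a=A(b,b)\psi^b$.

Conversely, assume the condition in (a), write $A(b,a)=g(b)c(a)$, and let $y=x-n$. Then $n=\sum_\ell Q^\ell(x_\ell-y_\ell)$ is almost surely a finite sum. Since $\tau\psi=\psi$,
\[
\phi(-n,x)\frac{g(y_0)}{g(x_0)}=\prod_\ell\frac{A(y_\ell,y_\ell)}{A(x_\ell,x_\ell)}=\prod_\ell\psi^{x_\ell-y_\ell}=\psi^n .
\]
So there is an eigenfunction, and Proposition~\ref{prop:pure} applies.
\end{proof}

\subsection{Dark subspaces and Lebesgue spectrum}\label{sec:dark}
Let $E_z$ be the range of $\varrho(z)$. The following convexity argument is a stationary version of the purification theorem in \cite{MK06}; see also \cite{BPS24}.

\begin{lem}\label{lem:dark}
For $\sigma$-almost every $z$, one has $E_z=B(z)E_{\tau z}$, and all matrices $B_k(w)$ with $\tau^kw=z$ are conformal on $E_z$.
\end{lem}

\begin{proof}
Fix $k\geqslant1$. For $\tau^kw=z$, put $Y_w=q^{-k}B_k(w)\varrho(z)^{1/2}$. By Lemma~\ref{lem:ren},
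\begin{equation}\label{eq:disint}
\Xi=\int\sum_{\tau^kw=z}Y_wY_w^*\,\delta_w\dd\sigma(z).
\end{equation}
So $\varrho(w)=Y_wY_w^*/\tr(Y_wY_w^*)$ for $\sigma$-almost every $w$. The case $k=1$ is the first claim. In the Hilbert--Schmidt norm, $\|Y_wY_w^*\|=\|Y_w^*Y_w\|$, and so
\[
\int\|\varrho\|\dd\sigma=\int\sum_{\tau^kw=z}\|Y_w^*Y_w\|\dd\sigma(z).
\]
As $\ren^kI=C$, the matrices $Y_w^*Y_w$ add up to $T(z)=\varrho(z)^{1/2}C\varrho(z)^{1/2}$. For $k=1$, they are all equal, whence $\int\|\varrho\|\dd\sigma=\int\|T\|\dd\sigma$. For every $k$, the triangle inequality $\|T\|\leqslant\sum_w\|Y_w^*Y_w\|$ is thus an equality almost everywhere, and each $Y_w^*Y_w$ is a multiple of $T(z)$.

In other words, for almost every $z$, the quadratic forms $\|B_k(w)u\|^2$ with $k\geqslant1$ and $\tau^kw=z$ are multiples of $\|Mu\|^2$ on $E_z$. Since $\bar\sigma\ll\sigma$, the same holds at $\tau z$ for almost every $z$. If $\tau^kw=z$, then $B_k(w)B(z)=B_{k+1}(w)$ and $\|B(z)u\|=\|Mu\|$. So $B_k(w)$ is conformal on $B(z)E_{\tau z}=E_z$.
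\end{proof}

\begin{proof}[Proof of the formula for $\kappa$ in Theorem~\textup{\ref{thm:main}}]
By Lemma~\ref{lem:ren}, $\dim E_z=\kappa$ on a set of positive measure. For almost every $z$ in this set, Lemma~\ref{lem:dark} holds at both $z$ and $\tau z$. Then $\dim ME_{\tau z}=\kappa$. Hence $\kappa\leqslant\rank A$, and $E_{\tau z}$ is dark of dimension at least $\kappa$.

Conversely, let $E$ be dark at a point $z$, with orthogonal projection $P$ and dimension $r$. Each matrix $Y=B_k(w)PB_k(w)^*$ in \eqref{eq:conv} satisfies $Y\leqslant r^{-1}\tr(Y)I$. This inequality passes to the weak limit. As $\tr(CP)>0$, we get $\varrho\leqslant r^{-1}I$ almost everywhere, and so $\kappa\geqslant r$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(b)}]
Assume \eqref{eq:leb} and take $P=vv^*$ in \eqref{eq:conv}. The trace of the left-hand side is the uniform distribution on $\ker\tau^k$, which tends to Haar measure. So $\sigma$ is Haar measure, and the spectrum is Lebesgue by Lemma~\ref{lem:ren}.

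Assume now that the spectrum is absolutely continuous. The $\tau$-invariant measure $\bar\sigma$ is then Haar measure by the Riemann--Lebesgue lemma, and so is $\sigma=\tau^*\bar\sigma$. Taking traces in \eqref{eq:disint} gives $\tr(Y_wY_w^*)=q^{-k}$ almost everywhere. By Lemma~\ref{lem:dark}, almost every $z$ therefore admits a unit vector $v_z$ with $\|B_k(w)v_z\|^2=q^k$ whenever $\tau^kw=z$. Let such points $z$ tend to $1$. Any limit point of the vectors $v_z$ satisfies \eqref{eq:leb}. The last sentence of (b) follows from Proposition~\ref{prop:pure}.
\end{proof}

\begin{remark}
Since $B^*B=qC$, condition \eqref{eq:leb} is equivalent to
\begin{equation}\label{eq:leb2}
v^*B_k(w)^*(C-I)B_k(w)v=0\qquad\text{for all $k\geqslant0$ and $w\in\ker\tau^k$.}
\end{equation}
This amounts to finitely many equations. Indeed, the iterates of $C-I$ under the $q$ maps $X\mapsto\ren(z^jX)$, $j\in\digits$, are Laurent polynomials of bounded degree. By Fourier inversion on $\ker\tau^k$, Eq.~\eqref{eq:leb2} says that $v^*X(1)v=0$ for all $X$ in their finite-dimensional span. \exend
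\end{remark}

\section{Spin matrices of full rank}\label{sec:full}

Throughout this section, $A$ is invertible. Let $\Gamma$ be the group generated by $M$ and all the matrices $D(z)$, $z\in\TT^m$. In $B_k(w)$, the arguments of the diagonal factors form a $\tau$-orbit, whereas in $\Gamma$ they are unrestricted. The next theorem shows that this makes no difference for our purposes.

\begin{theorem}\label{thm:rigid}
For every constant matrix $X_0$ and every $z\in\TT^m$,
\[
\spn\{B_k(w)^*X_0B_k(w): k\geqslant0,\ \tau^kw=z\}=\spn\{\gamma^*X_0\gamma:\gamma\in\Gamma\}.
\]
\end{theorem}

We prove this in Sections~\ref{sec:irred} and \ref{sec:tensors}, and then draw the spectral consequences.

\subsection{Irreducibility of the Fourier cocycle}\label{sec:irred}
Let $\KK=\CC(z_1,\dots,z_m)$ and $\overline B(z)=D(z)^{-1}\overline M$. For a $\KK$-space $E$ of vector-valued rational functions, let $E^\tau$ be the $\KK$-span of $\{u\circ\tau:u\in E\}$.

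\begin{lem}\label{lem:irred}
If $E\subset\KK^q$ is a subspace with $BE^\tau=E$, then $E=0$ or $E=\KK^q$. The same holds for $\overline B$.
\end{lem}

\begin{proof}
Suppose $E\neq\KK^q$. The set $\mathcal N$ of Laurent polynomial row vectors $p=\sum_np_nz^n$ that annihilate $E$ is then nonzero. Write $pB=\sum_{j\in\digits}z^j\,(p^{(j)}\circ\tau)$. The monomials $z^j$ are linearly independent over $\{f\circ\tau:f\in\KK\}$, so $p\in\mathcal N$ implies $p^{(j)}\in\mathcal N$. If $M_a$ denotes row $a$ of $M$, then
\[
p^{(j)}=\sum_np_n(a)\,z^{n'}M_a,
\]
where $a\in\digits$ and $n'$ are determined by $n+a=j+Qn'$. Different $n$ give different pairs $(n',a)$, and the rows of $M$ are independent. Thus $p^{(j)}\neq0$ as soon as one summand is nonzero.

Choose $p\in\mathcal N\setminus\{0\}$ with the least number $r$ of exponents $n$. Whenever $p^{(j)}\neq0$, minimality forces the $r$ exponents $n'$ to be distinct and each coefficient to be a nonzero multiple of a row of $M$. Replacing $p$ by such a $p^{(j)}$, we may assume that no coefficient of $p$ has a zero entry. Then every $p^{(j)}$ is nonzero and has the same property. So the $r$ exponents remain distinct under any sequence of these operations.

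After the operations $j_0,\dots,j_{k-1}$, the exponent $n$ has become the vector $n''$ with $n+a=j+Q^kn''$, where $j=\sum_\ell Q^\ell j_\ell$ and $a\in\digits^{(k)}$. By \eqref{eq:boxes}, we can arrange that $j-n\in\digits^{(k)}$ for all $r$ exponents, and then every $n''$ is zero. Hence $r=1$. As $j$ runs through $\digits$, the vectors $p^{(j)}$ now give all rows of $M$, up to nonzero monomial factors. So $E=0$.

For $\overline B$, apply this to $\overline M$ and the digit set $-\digits$, which also satisfies \eqref{eq:boxes}.
\end{proof}

\subsection{Invariant tensors}\label{sec:tensors}
Let $\cW$ be a finite-dimensional rational representation of $\mathrm{GL}_q\times\mathrm{GL}_q$ on which the centre acts by scalars, and put $\mathbf G=\mathrm{SL}_q\times\mathrm{SL}_q$. We use Kempf's theorem on optimal destabilizing subgroups in the following form.

\begin{theorem}[\cite{Kem78}]\label{thm:kempf}
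Let $\mathbb F\supset\CC$ be an algebraically closed field. Suppose that all $\mathbf G$-invariant homogeneous polynomials of positive degree vanish at $t\in\cW\otimes\mathbb F$, $t\neq0$. Then $t$ determines a canonical proper parabolic subgroup $P(t)$ of $\mathbf G(\mathbb F)$. It depends only on the line $\mathbb Ft$, and $t\mapsto P(t)$ is equivariant under $\mathbf G(\mathbb F)$ and under the automorphisms of $\mathbb F$ over $\CC$. \qed
\end{theorem}

\begin{prop}\label{prop:tensor}
Let $t\neq0$ be a Laurent polynomial with values in $\cW$ such that
\[
t(z)=c\,z^l\,\big(B(z),\overline B(z)\big)\,t(\tau z)
\]
for some $c\in\CC^*$ and $l\in\Z^m$. Then $t$ is a monomial times a constant vector.
\end{prop}

Step~1 of the proof uses Kempf's parabolic in the manner of Ramanan and Ramanathan \cite{RR84}. Step~2 uses the norm function of Kempf and Ness \cite{KN79}.

\begin{proof}
We regard pairs of matrices as block diagonal matrices. Let $N\in\mathbf G$ be obtained from $(M,\overline M)$ by rescaling each block. Put $\vartheta(\xi)=(\Theta(\xi),-\Theta(\xi))$ and $d(\xi)=\ee^{\ii\vartheta(\xi)}\in\mathbf G$. In the variable $\xi$, where $z=\ee^{\ii\xi}$, the hypothesis reads $t(\xi)=c\,\ee^{\ii l'\cdot\xi}d(\xi)N\,t(Q^T\xi)$, with a new constant $c$ and some $l'\in\R^m$. After multiplying $t$ by $\ee^{\ii\nu\cdot\xi}$, where $(Q-I)\nu=l'$, we have
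\begin{equation}\label{eq:t}
t(\xi)=c\,d(\xi)N\,t(Q^T\xi).
\end{equation}
Here $t=\sum_nt_n\ee^{\ii n\cdot\xi}$ has frequencies in $\nu+\Z^m$. We must show that $t$ is constant.

For $\theta\in2\pi(Q^T)^{-1}\Z^m$, Eq.~\eqref{eq:t} gives
\begin{equation}\label{eq:deck}
t(\xi+\theta)=\ee^{\ii Q\nu\cdot\theta}\,d(\theta)\,t(\xi).
\end{equation}
Let $\Delta$ be the group of these matrices $d(\theta)$. By \eqref{eq:deck}, each $t_n$ is a joint eigenvector of $\Delta$. Since the digits are distinct modulo $Q\Z^m$, a pair of matrices that commutes with $\Delta$ is diagonal.

Fix an inner product on $\cW$ that is invariant under $\mathrm{SU}_q\times\mathrm{SU}_q$. Write $\|t\|^2=\sum_n\|t_n\|^2$, which is the mean value of $\|t(\xi)\|^2$. Let $\fp$ be the real space of pairs of traceless Hermitian matrices, with inner product $\tr(XX')$. It acts on $\cW$ by self-adjoint operators.

\smallskip\noindent\emph{Step 1: $|c|=1$.}
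Suppose that all invariant homogeneous polynomials of positive degree vanish on $t$. Apply Theorem~\ref{thm:kempf} to the original Laurent polynomial, with $\mathbb F$ the algebraic closure of $\KK$. The group $P(t)$ is the stabilizer of a pair of flags, not both trivial. By Galois equivariance, they are defined over $\KK$. The map $f\mapsto f\circ\tau$ extends to an automorphism of $\mathbb F$. So the equation for $t$ shows that the members of the two flags satisfy $BE^\tau=E$ and $\overline BE^\tau=E$, respectively. This contradicts Lemma~\ref{lem:irred}.

Hence $p(t)\not\equiv0$ for an invariant $p$ that is homogeneous of degree $e>0$. Taking suprema in $|p(t(\xi))|=|c|^e|p(t(Q^T\xi))|$ gives $|c|=1$.

\smallskip\noindent\emph{Step 2: replacing $N$ by a unitary matrix.}
Let $\mathcal P=\{g^*g:g\in\mathbf G\}$, with the metric $\dist(J,J')=\|\log(J^{-1/2}J'J^{-1/2})\|$ given by the Hilbert--Schmidt norm. This is a complete CAT(0) space on which the maps $J\mapsto g^*Jg$ are isometries \cite[Ch.~II.10]{BH99}. Define $\Phi(g^*g)=\|gt\|^2$. Along a geodesic, $\Phi$ has the form $\|\ee^{sY}gt\|^2$ with $Y\in\fp$, so it is convex. It is $\Delta$-invariant because the $t_n$ are eigenvectors of $\Delta$. If $J$ is diagonal, then $J^{1/2}$ commutes with the unitary $d(\xi)$, and \eqref{eq:t} gives
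\[
\Phi(N^*JN)=\Phi(J).
\]

For $s>\inf\Phi$, let $J$ be the point nearest to $I$ in the closed convex set $\{\Phi\leqslant s\}$. It is unique, hence fixed by $\Delta$, hence diagonal. So $J'=N^*JN$ lies in the same set. Put $r=\dist(I,J)$ and $r_0=\dist(I,N^*N)$. The nearest point property \cite[Prop.~II.2.4]{BH99} and the triangle inequality yield
\[
\dist(J,J')^2\leqslant\dist(I,J')^2-r^2\leqslant2rr_0+r_0^2 .
\]
On the other hand, in one of the two blocks, the extreme entries of $J$ satisfy $\log(J_{\max}/J_{\min})\geqslant r/\sqrt{2q}$. The entries of $M$ have modulus one, so in this block every diagonal entry of $J'$ equals $|\det M|^{-2/q}\tr J$. This is at least $J_{\max}/q$ by Hadamard's inequality. Therefore
\[
\dist(J,J')\geqslant\max_a\log(J'_{aa}/J_{aa})\geqslant r/\sqrt{2q}-\log q .
\]
The two estimates bound $r$ independently of $s$. It follows that $\Phi$ attains its minimum at a diagonal point $J$.

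Replace $t$ by $J^{1/2}t$ and $N$ by $J^{1/2}NJ^{-1/2}$. Eqs.~\eqref{eq:t} and \eqref{eq:deck} still hold, and the blocks of $N$ still have no zero entries. Write $N=U\ee^Y$ with $U\in\mathbf G$ unitary and $Y\in\fp$. The function $s\mapsto\|\ee^{sY}t\|^2$ is now minimal at both $s=0$ and $s=1$. It would be strictly convex unless $Yt=0$. Hence $Yt=0$, and
\begin{equation}\label{eq:tU}
t(\xi)=c\,d(\xi)U\,t(Q^T\xi).
\end{equation}

\smallskip\noindent\emph{Step 3: $t$ is the orbit of a diagonal group.}
For $\eta\in\R^m$, let $t_\eta=-\ii\,\partial_\eta t$ and
\[
\mathcal E(\eta)=\min_{X\in\fp}\|t_\eta-Xt\|^2 .
\]
The quantity being minimized is convex in $X$ and invariant under conjugation by $\Delta$. By averaging, the minimum is attained at a diagonal $X$. Differentiating \eqref{eq:tU} gives
\begin{equation}\label{eq:diff}
t_\eta(\xi)-\vartheta(\eta)t(\xi)=c\,d(\xi)U\,t_{Q^T\eta}(Q^T\xi).
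\end{equation}
For diagonal $X$, it follows that
\[
\|t_\eta-Xt\|=\big\|t_{Q^T\eta}-U^{-1}(X-\vartheta(\eta))U\,t\big\| .
\]
So $\mathcal E(Q^T\eta)\leqslant\mathcal E(\eta)$. As $\mathcal E$ is a quadratic form and $Q$ is expansive, $\mathcal E(\eta)\leqslant\mathcal E((Q^T)^{-k}\eta)\to0$. There are thus diagonal $\delta(\eta)\in\fp$, which we choose linear in $\eta$, with $t_\eta=\delta(\eta)t$. Equivalently, $t(\xi)=\ee^{\ii\delta(\xi)}t(0)$.

\smallskip\noindent\emph{Step 4: a canonical choice of $\delta$.}
Let $\pi_\xi$ be the orthogonal projection of $\fp$ with kernel $\{X:Xt(\xi)=0\}$. For diagonal $X$, Step~3 gives $\pi_\xi X=\Ad(\ee^{\ii\delta(\xi)})\pi_0X$. The element $\beta_\eta(\xi)=\pi_\xi\delta(\eta)$ is the unique solution $X\in\fp$ of least norm of $Xt(\xi)=t_\eta(\xi)$. It does not depend on the choice of $\delta$, and it is a finite sum of exponentials in $\xi$.

Uniqueness has three consequences. First, $\beta_\eta(\xi)$ commutes with $Y$, because the unitaries $\ee^{\ii sY}$ fix $t$ and $t_\eta$. So $\Ad(U)$ and $\Ad(N)$ agree on it. Second, $\beta_\eta(\xi+\theta)=\Ad(d(\theta))\beta_\eta(\xi)$ by \eqref{eq:deck}. So the $(a,b)$ entry of its coefficient at frequency $n$ vanishes unless $n\in\pm(a-b)+Q\Z^m$, the sign being that of the block. In particular, each coefficient has at most one nonzero entry in each column, and the constant coefficient is diagonal. Third, with $\alpha=\delta-\vartheta$, Eqs.~\eqref{eq:tU} and \eqref{eq:diff} give $\Ad(d(\xi)U)\beta_{Q^T\eta}(Q^T\xi)=\pi_\xi\alpha(\eta)$. That is,
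\begin{equation}\label{eq:beta}
N\beta_{Q^T\eta}(Q^T\xi)N^{-1}=\Ad(\ee^{\ii\alpha(\xi)})\,\pi_0\alpha(\eta).
\end{equation}

Work in one block, and write $\alpha(\xi)=\diag(\alpha_a\cdot\xi)$. Let $Z$ be the coefficient of $\beta_{Q^T\eta}$ at a frequency $n\neq0$. By \eqref{eq:beta}, the $(a,b)$ entry of $NZN^{-1}$ vanishes unless $\alpha_a-\alpha_b=Qn$. If $a$ minimizes $\alpha_a\cdot Qn$, then row $a$ of $NZN^{-1}$ is zero, and so is row $a$ of $NZ$. But $N$ has no zero entries, and each column of $Z$ has at most one nonzero entry. Hence $Z=0$.

So each $\beta_\eta$ is constant and diagonal, and we may take $\delta(\eta)=\beta_\eta$ from the start. With this choice, \eqref{eq:beta} says that
\begin{equation}\label{eq:comm}
N\delta(Q^T\eta)N^{-1}=\pi_0\alpha(\eta),\quad\text{and that this matrix commutes with every $\alpha(\xi)$.}
\end{equation}

\smallskip\noindent\emph{Step 5: $\delta=0$.}
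In one block, let $P_1,\dots,P_u$ and $R_1,\dots,R_v$ be the projections onto the joint eigenspaces of $\alpha$ and of $\delta$. They are coordinate projections. As $\delta-\alpha=\vartheta$ separates the coordinates, $q\leqslant uv$. By \eqref{eq:comm}, the $uv$ matrices $P_iNR_jN^{-1}$ are idempotents with sum $I$. None is zero, since $N$ has no zero entries. Hence each has trace one.

It follows that every $R_j$ has rank $u$. Since $\delta$ is traceless, its $v$ joint eigenvalues add up to zero. It also follows that $\tr(\alpha(\eta)N\delta(Q^T\eta)N^{-1})$ is the sum of the $u$ eigenvalues of $\alpha(\eta)$ times the sum of the $v$ eigenvalues of $\delta(Q^T\eta)$. So this trace is zero in both blocks. By \eqref{eq:comm}, we get $\|\pi_0\alpha(\eta)\|^2=\tr(\alpha(\eta)\,\pi_0\alpha(\eta))=0$, and then $\delta(Q^T\eta)=0$ for all $\eta$. Thus $t$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:rigid}}]
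Denote the left-hand side by $\cX_z$. By Fourier inversion on $\ker\tau^k$, it is spanned by the values at $z$ of the Laurent polynomials $\ren^k(z^nX_0)$, with $k\geqslant0$ and $n\in\Z^m$. Let $\cX$ be the $\KK$-span of these polynomials. We may assume that $r=\dim\cX>0$. The identity
\[
B(z)^*X(z)B(z)=q\sum_{j\in\digits}z^{-j}\,\big(\ren(z^jX)\big)(\tau z)
\]
shows that $\overline B^{\,T}\cX B\subset\cX^\tau$, and equality holds by dimension.

Let $(g_1,g_2)$ act on matrices by $X\mapsto(g_2^T)^{-1}Xg_1^{-1}$, and let $\cW$ be the $r$th exterior power of this representation. Represent $\cX$ by a Pl\"ucker vector $t$ whose coordinates are Laurent polynomials with no common factor. Then $t=f\cdot(B,\overline B)(t\circ\tau)$ with $f\in\KK$. The coordinates of $t\circ\tau$ have no common factor either, as $\tau$ is a finite covering of $(\CC^*)^m$. The matrices $B$ and $\overline B$ are invertible over the Laurent polynomials. So $f$ is a unit $cz^l$. By Proposition~\ref{prop:tensor}, $\cX=\KK\otimes\cX_0$ for a space $\cX_0$ of constant matrices.

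This space contains $X_0$ and satisfies $B(z)^*\cX_0B(z)=\cX_0$ for all $z\in\TT^m$. So it contains $\gamma^*X_0\gamma$ for every $\gamma\in\Gamma$. Also, $\cX_w=\cX_0$ for all $w$ in a nonempty open subset of $\TT^m$. Any $z$ has an iterated preimage $w$ in this subset, and then $\cX_z\supset B_k(w)^*\cX_wB_k(w)=\cX_0$. This proves one inclusion of the theorem. The other holds because $B_k(w)\in\Gamma$.
\end{proof}

\subsection{Necessity of unitarity}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(c)(i)}]
Pure point spectrum is excluded by part~(a). If $A$ is Hadamard, every unit vector satisfies \eqref{eq:leb}. Conversely, let $v$ satisfy \eqref{eq:leb}, and put $\mathcal Y=\spn\{\gamma vv^*\gamma^*:\gamma\in\Gamma\}$. By \eqref{eq:leb2} and Theorem~\ref{thm:rigid},
\[
\tr\big((C-I)Y\big)=0\qquad\text{for all }Y\in\mathcal Y .
\]
Averaging over conjugation by $D(z)$ shows that $\mathcal Y$ contains the diagonal part of each of its elements. So it contains $Y_1=\diag(|v_a|^2)$, and also the diagonal part of $MY_1M^*$, which is $I$. Applying $\gamma=M^{-1}$ gives $C^{-1}\in\mathcal Y$. Hence $\tr C^{-1}=q=\tr C$. The eigenvalues $\lambda>0$ of $C$ thus satisfy $\sum(\lambda+\lambda^{-1}-2)=0$, and $C=I$.
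\end{proof}

\subsection{Multiplicity via restricted weights}
Theorem~\ref{thm:rigid} with $X_0=I$ turns the formula for $\kappa$ into the following statement, which no longer involves $Q$.

\begin{coro}\label{coro:group}
The multiplicity $\kappa$ is the largest dimension of a subspace on which every element of $\Gamma$ is conformal. \qed
\end{coro}

For the structure theory of real semisimple Lie algebras used below, we refer to \cite{Kna02}.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(c)(ii)}]
A complex subspace $E\neq0$ that is invariant under $\fl$ is a coordinate subspace, because $\Theta$ separates the coordinates. Since $M$ normalizes $\fl$, the space $ME$ is a coordinate subspace too. It contains a column of $M$, so it is $\CC^q$. Thus $\fl$ acts irreducibly. By Lie's theorem, its radical consists of scalars. As $\fl$ is traceless, it is semisimple.

Let $L$ be the connected linear group with Lie algebra $\fl$. It is generated by the matrices $M^n\ee^{\ii\Theta(\xi)}M^{-n}$. The inner automorphisms of $\fl$ have finite index in all automorphisms, so a power of $M$ lies in $\CC^*L$ by Schur's lemma. Hence $\CC^*L$ has finite index in $\CC^*\Gamma$. Let $\kappa_0$ be the dimension of the highest restricted weight space.

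The projection $\Pi$ onto this weight space is a limit of multiples of elements of $L$. Let $E$ be a subspace of dimension $\kappa$ as in Corollary~\ref{coro:group}. By irreducibility, $\Pi gE\neq0$ for some $g\in L$. The matrix $\Pi g$ is conformal on $E$, hence injective on it. So $\kappa\leqslant\kappa_0$.

By the Cartan decomposition $L=K\exp(\overline{\mathfrak a^+})K$, with $K$ compact, there is $\varepsilon>0$ such that the $\kappa_0$th singular value of every $\gamma\in\Gamma$ is at least $\varepsilon$ times the largest one. For each orthogonal projection $P'$ of rank $\kappa_0-1$, this gives
\[
\tr(P'\gamma\gamma^*)\leqslant(1-\varepsilon^2/q)\tr(\gamma\gamma^*).
\]
By \eqref{eq:conv} with $P=I$, we obtain $\tr(P'\varrho)\leqslant1-\varepsilon^2/q$ almost everywhere. Letting $P'$ run through a countable dense set shows that $\rank\varrho\geqslant\kappa_0$ almost everywhere. So $\kappa\geqslant\kappa_0$.
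\end{proof}

\subsection{Hadamard factors and divisibility}
Write $\fl=\bigoplus_i\fl_i$ as a sum of simple ideals. Accordingly, $\CC^q=\bigotimes_i\cV_i$ with $\cV_i$ a nontrivial irreducible $\fl_i$-module. Then $\kappa=\prod_i\kappa_i$, where $\kappa_i$ is the dimension of the highest restricted weight space of $\cV_i$.

Decompose $\Theta=\sum_i\Theta_i$ with $\ii\Theta_i(\xi)\in\fl_i$. The abelian groups $\{\ee^{\ii\Theta_i(\xi)}\}$ are bounded, since they have determinant one and their tensor product is bounded. So $\Theta_i$ is diagonalizable on $\cV_i$, with real joint eigenvalues. These are simple, because those of $\Theta$ are. Fix an eigenbasis in each $\cV_i$. The tensor products of the basis vectors are multiples of the coordinate vectors of $\CC^q$.

Conjugation by $M$ permutes the ideals, say $i\mapsto i'$. By Schur's lemma, $M$ is a tensor product of intertwiners $M_i\colon\cV_i\to\cV_{i'}$. In the product basis, the moduli of the entries of $M$ form a positive matrix of rank one. Fixing the indices in all other factors, we find
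\begin{equation}\label{eq:flat}
|M_i(a,b)|=u_av_b\qquad\text{with }u_a,v_b>0 .
\end{equation}

\begin{lem}\label{lem:exclude}
Every nonzero $\fl_i$-invariant Hermitian form on $\cV_i$ is definite. If $\fl_i\otimes\CC=\mathfrak{sl}(F)$ for a complex vector space $F$, then $\cV_i$ is not a symmetric power $\mathrm{Sym}^jF$ with $j\geqslant2$.
\end{lem}

\begin{proof}
An invariant form $J$ on $\cV_i$ is diagonal in the eigenbasis. So is the invariant form $J'$ on $\cV_{i'}$ defined by $J=M_i^*J'M_i$. By \eqref{eq:flat}, $J_{bb}=v_b^2\sum_au_a^2J'_{aa}$, and all these numbers have the same sign.

Suppose that $\cV_i=\mathrm{Sym}^jF$, and identify $\cV_{i'}$ with $\cV_i$ through $M_i$. The two eigenbases are weight bases for two Cartan subalgebras. Up to scalars, they therefore consist of the monomials in two bases $(x_k)$ and $(y_l)$ of $F$. Write $y_l=\sum_kg_{kl}x_k$. The coefficient of $x_k^j$ in $y_l^j$ is nonzero by \eqref{eq:flat}, so all $g_{kl}\neq0$. Put $\zeta_l=g_{2l}/g_{1l}$. Again by \eqref{eq:flat}, the ratio of the coefficients of $x_1^{j-1}x_2$ and $x_1^j$ has the same modulus in every $y$-monomial. For $y_1^j$, $y_l^j$ and $y_1^{j-1}y_l$, this says that
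\[
j|\zeta_1|=j|\zeta_l|=|(j-1)\zeta_1+\zeta_l| .
\]
If $j\geqslant2$, then $\zeta_l=\zeta_1$ for all $l$. Two rows of the invertible matrix $(g_{kl})$ are then proportional, which is absurd.
\end{proof}

We need two classification results.
\begin{enumerate}
\item[\textbf{(L1)}] Consider a real form of a simple complex Lie algebra. If its Cartan involution is inner in the complexification, then each irreducible finite-dimensional module is isomorphic to its conjugate dual, and so carries a nonzero invariant Hermitian form. Every other real form is split, or is $\mathfrak{sl}(n,\mathbb H)$ with $n\geqslant2$, or $\mathfrak{so}(p,p')$ with $p>p'$ both odd and $p+p'\geqslant8$, or $\mathfrak e_{6(-26)}$; see \cite[Ch.~VI and App.~C]{Kna02}.
\item[\textbf{(L2)}] The nontrivial irreducible modules with one-dimensional weight spaces are the following \cite[Thm.~4.6.3]{How95}. In type $A$, they are the exterior and symmetric powers of the standard module and of its dual. In type $D$, they are the vector and half-spin modules. In type $E_6$, they are the two modules of dimension $27$.
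\end{enumerate}

\begin{prop}\label{prop:two}
If $\fl_i$ is noncompact, then $\kappa_i$ is a power of two that divides $\dim\cV_i$.
\end{prop}

\begin{proof}
If $\fl_i$ is split, or is a complex Lie algebra regarded as real, then $\kappa_i=1$. Otherwise, by Lemma~\ref{lem:exclude}, \textbf{(L1)} and \textbf{(L2)}, only three cases remain.

\emph{$\mathfrak{sl}(n,\mathbb H)$ on $\Lambda^j\CC^{2n}$.} A generic element of a maximal split torus has $n$ distinct double eigenvalues on $\CC^{2n}$. So $\kappa_i=1$ for even $j$ and $\kappa_i=2$ for odd $j$. For odd $j$, the dimension $\binom{2n}{j}$ is even.

\emph{$\mathfrak{so}(p,p')$ with $p+p'=2n$.} The vector module has $\kappa_i=1$. A half-spin module has dimension $2^{n-1}$, and its weights are the vectors $\frac12(\pm1,\dots,\pm1)$ with a prescribed parity of minus signs. Restriction to a maximal split torus retains $p'<n$ of the coordinates. So $\kappa_i=2^{n-p'-1}$.

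\emph{$\mathfrak e_{6(-26)}$ in dimension $27$.} The highest weight is the fundamental weight of a white node of the Satake diagram. So it is trivial on the compact part $\mathfrak{so}(8)$ of the centralizer of a maximal split torus, and $\kappa_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(c)(iii)}]
Let $\cV'$ be the tensor product of the $\cV_i$ with $\fl_i$ compact, and $\cV''$ that of the others. For compact $\fl_i$, one has $\kappa_i=\dim\cV_i$. By Proposition~\ref{prop:two}, $\kappa=2^s\dim\cV'$, where $2^s$ divides $\dim\cV''$. So $\kappa$ divides $q$. By Corollary~\ref{coro:group}, $\kappa=q$ exactly when $M$ is conformal on $\CC^q$, that is, when $A$ is Hadamard. It remains to show that $\dim\cV'=h$.

We have $M=M'\otimes M''$ and $\Theta=\Theta'\otimes I+I\otimes\Theta''$. Suitable translates of the joint spectra of $\Theta'$ and $\Theta''$ give a decomposition $\digits=\digits'+\digits''$. In the eigenbases,
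\[
M(a,b)=c_a^{-1}c_b\,M'(a',b')\,M''(a'',b'')
\]
with nonzero scalars $c_a$. Fixing $b$ shows that $|c_a|$ is the product of a function of $a'$ and a function of $a''$. We may therefore rescale the eigenbases so that $|c_a|=1$. The entries of $M'$ then have constant modulus, as do those of $M''$, and we may take both constants to be one. The compact part of $\fl$ preserves an inner product $J$ on $\cV'$, which is diagonal and unique up to a scalar. Thus $M'^*JM'=\lambda J$. The diagonal entries give $\tr J=\lambda J_{bb}$ for every $b$. So $J$ is scalar and $M'$ is Hadamard, whence $h\geqslant\dim\cV'$.

Conversely, a Hadamard factor of order $h$ gives a decomposition $\CC^q=\CC^h\otimes\CC^{q/h}$ with $\fl\subset\mathfrak{su}(h)\oplus\mathfrak{sl}(q/h,\CC)$. The noncompact simple ideals project trivially to $\mathfrak{su}(h)$. Their commutant, which is $\mathrm{End}(\cV')$, therefore contains $\mathrm{End}(\CC^h)$. So $h\leqslant\dim\cV'$.
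\end{proof}

For many digit sets, no computation is needed at all.

\begin{coro}\label{coro:sidon}
Suppose that the differences $a-b$, for digits $a\neq b$, are all distinct. If $A$ is invertible but not Hadamard, then $\kappa=1$.
\end{coro}

\begin{proof}
The space $\cX=\spn\{\gamma^*\gamma:\gamma\in\Gamma\}$ is invariant under conjugation by $D(z)$. By the hypothesis on the digits, it contains $\mathsf E_{ab}$, $a\neq b$, as soon as one of its elements has a nonzero $(a,b)$ entry. Since $C\in\cX$ is not diagonal, $\cX$ contains one such matrix unit. It then contains $M^*\mathsf E_{ab}M$, and hence all of them.

Let $E$ be as in Corollary~\ref{coro:group}. Each element of $\cX$, viewed as a form, restricts to a multiple of the inner product on $E$. If $\dim E\geqslant2$, the rank-one forms $\mathsf E_{ab}$ must vanish there. Every vector of $E$ would then have at most one nonzero coordinate, which is impossible.
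\end{proof}

\section{Examples}\label{sec:examples}

Every invertible matrix $A$ of roots of unity, with $0\in\digits$ and $A(0,0)=1$, is realized by a primitive aperiodic spin substitution. Indeed, put $W(a,b)=A(0,a)A(a,b)/A(0,b)$, which only changes $\phi$ by a coboundary. Let $G$ be the group generated by the products of $A$ along closed paths of digits. It contains the entries of $W$, and we let $\chi$ be its inclusion in the circle. As $W(0,0)=1$, the paths of any large length between two digits realize all of $G$, so $\sub$ is primitive. A period of an element of $\Sigma$ lies in $Q\Z^m$, because letters record their digits. Since $\sub$ is injective on letters, we can desubstitute and repeat, so the period is zero.

\subsection{Singular continuous spectrum without numerics}

\begin{example}
Let $G=\langle\ii\rangle$, and consider the spin matrices
\[
\begin{pmatrix}1&\ii&1\\1&-\ii&-1\\1&\ii&-1\end{pmatrix}
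\qquad\text{and}\qquad
\begin{pmatrix}1&\ii\\1&-1\end{pmatrix}
\]
of \cite[Ex.~5.2 and Ex.~5.4]{FM}. For the two faithful characters, singularity was obtained there from an eigenvalue criterion and from a numerical bound on a Lyapunov exponent, respectively. Both matrices are invertible and not Hadamard. By Corollary~\ref{coro:prime}, each of these subspaces has simple, purely singular continuous spectrum. \exend
\end{example}

\subsection{All divisors occur}

\begin{example}
Let $Q=q=nr$ with $r\geqslant2$, and write the digits $0,\dots,q-1$ as $a'+na''$ with $0\leqslant a'<n$. Put $A=A'\otimes A''$, where $A'=(\ee^{2\pi\ii a'b'/n})$, and where $A''$ is the $r\times r$ matrix with $1$ on the diagonal and $\zeta=\ee^{\pi\ii/3}$ elsewhere. The matrix $A''$ has the simple eigenvalue $1+(r-1)\zeta$, of modulus greater than one. Its other eigenvalue is $1-\zeta$, of modulus one. So $A$ is invertible, and the normalized powers of $M$ have a limit point of rank $n$. As in the proof of Theorem~\ref{thm:main}(c)(ii), this gives $\kappa\leqslant n$. Since $\kappa\geqslant h\geqslant n$, the spectrum is purely singular continuous of multiplicity $n$. \exend
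\end{example}

\subsection{A multiplicity that depends on the geometry}

\begin{example}
Let $Q=4$, $\digits=\{0,1,2,3\}$, $G=\{\pm1\}$ and
\[
M=W^T=\begin{pmatrix}1&1&1&1\\1&1&1&-1\\1&-1&1&1\\-1&-1&1&1\end{pmatrix}.
\]
This matrix is invertible and not Hadamard. It has no Hadamard factor of order two either. Otherwise, the entrywise quotient of its first two rows could be arranged as a $2\times2$ matrix of rank one, which is impossible for $(1,1,1,-1)$. So $h=1$.

The antiunitary map $Jv=(\overline{v_3},\overline{v_2},-\overline{v_1},-\overline{v_0})$ commutes with $M$ and with $\ee^{\ii\Theta(\xi)}$, and $Jv\perp v$ for all $v$. Hence every element of $\Gamma$ is conformal on the span of $v$ and $Jv$. It follows that $\kappa=2$, so the power of two in Theorem~\ref{thm:main} cannot be omitted.

Now use the same matrix with $Q=2I$ and the planar digit set $\{(0,0),(1,0),(0,1),(-1,-1)\}$ of \cite[Ex.~2.3]{FM}. Corollary~\ref{coro:sidon} gives $\kappa=1$. Thus, for invertible matrices, the spectral type depends on $\chi(W)$ alone, while the multiplicity also depends on the digits. \exend
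\end{example}

\subsection{Lebesgue spectrum in intermediate rank}

\begin{example}\label{ex:RS}
Let $Q=4$, $\digits=\{0,1,2,3\}$ and $G=\{\pm1\}$. Let row $a$ of $W$ be $(1,1,1,-1)$ for even $a$ and $(1,1,-1,1)$ for odd $a$. In terms of binary digits $a=a_0+2a_1$, this is $W(a,b)=(-1)^{a_0b_1+b_1b_0}$. So $\phi$ is the Rudin--Shapiro cocycle written in base four, and the spectrum is Lebesgue of multiplicity two \cite{Que87}. Since $W$ has rank two, invertibility is needed in Theorem~\ref{thm:main}(c)(i). \exend
\end{example}

\section{Summary and Outlook}

The spectrum of $H^\chi$ can now be found by looking first at the rank of $\chi(W)$.
\begin{enumerate}
\item In rank one, the spectrum is simple, and it is singular by \cite{FM}. The diagonal of $\chi(W)$ decides whether it is pure point (Theorem~\ref{thm:main}(a)).
\item In full rank, it is Lebesgue of multiplicity $q$ for Hadamard matrices. Otherwise, it is purely singular continuous, and its multiplicity is a proper divisor of $q$ (Theorem~\ref{thm:main}(c)).
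\item In intermediate rank, it is continuous. Its type is decided by \eqref{eq:leb}, and its multiplicity by the dark subspaces.
\end{enumerate}

With regard to \cite[Question~6.1]{FM}, unitarity is thus the only source of absolutely continuous spectrum in full rank, but not in general (Example~\ref{ex:RS}). Our proof of divisibility uses invertibility throughout, and we have not settled the following.

\begin{question}
Does the multiplicity of $H^\chi$ divide $q$ when $1<\rank\chi(W)<q$?
\end{question}

\end{document}
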